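\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{df}{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\oc}{\mathcal{C}}
\newcommand{\ok}{\mathcal{K}}
\newcommand{\op}{\mathcal{P}}
\newcommand{\oq}{\mathcal{Q}}
\newcommand{\ot}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ct}{\mathfrak{c}}
\newcommand{\per}{\mathfrak{p}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\hm}{hm}

\begin{document}

\title[Convergent Interpolation over Rectifiable Arcs]{Convergent Interpolation to Cauchy Integrals over Rectifiable Arcs}
\author{Claude}
\date{Autonomous unpublished manuscript}

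\begin{abstract}
We study diagonal multipoint Pad\'e approximants to Cauchy integrals over a rectifiable Jordan arc. We prove that every such arc is symmetric, in the sense of Baratchart and Yattselev, with respect to some interpolation scheme. This was known for analytic arcs. With such a scheme the approximants converge locally uniformly off the arc, and obey an exact asymptotic error formula, for all non-vanishing densities that are H\"older continuous with exponent greater than $1/2$. On Ahlfors regular arcs the same holds for all continuous non-vanishing densities. For the error formula, this regularity is necessary at interior points of the arc up to a logarithmic factor.
\end{abstract}

\maketitle

\section{Introduction}

A diagonal multipoint Pad\'e approximant is a rational function of degree $n$ that interpolates a given function at $2n+1$ points. For Cauchy transforms of positive measures on a segment, conjugate-symmetric interpolation points yield locally uniform convergence \cite{GL}. Complex densities are more delicate, because the denominators are then non-Hermitian orthogonal polynomials, whose zeros need not stay near the support. On a segment, with all the points at infinity, convergence holds for smooth non-vanishing densities \cite{Nut} and, by a theorem of Magnus \cite{Mag}, for a continuous non-vanishing function times an almost everywhere positive weight.

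On a curved arc the interpolation points have to be matched with the geometry. Stahl \cite{St} and Gonchar and Rakhmanov \cite{GR} identified the relevant symmetry property and proved convergence in capacity. Aptekarev \cite{Ap} obtained strong asymptotics for analytic densities on analytic symmetric arcs. Baratchart and Yattselev \cite{BY1} then solved the inverse problem for analytic arcs: each of them is symmetric with respect to some scheme, and the corresponding approximants converge for all Dini-continuous non-vanishing densities. This was later extended to Jacobi-type weights \cite{BY2} and to certain systems of analytic arcs \cite{Y}.

All these results require analytic contours. In fact, under a mild condition at the endpoints, an arc that is symmetric with respect to a scheme staying away from it must be analytic \cite[Thm.~1]{BY1}. It is asked in \cite[Sec.~2.1]{BY1} whether a non-analytic arc can be symmetric when the points are allowed to approach it. It is also observed there that the asymptotic analysis would apply to Ahlfors regular arcs, should any non-analytic symmetric ones exist.

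We show that \emph{every} rectifiable Jordan arc is symmetric with respect to some scheme (Theorem~\ref{thm:sp}). For any such scheme we obtain strong asymptotics and the error formula of \cite{BY1} on arbitrary rectifiable arcs when the density is H\"older continuous with exponent greater than $1/2$, and on Ahlfors regular arcs when it is merely continuous (Theorems~\ref{thm:sa} and~\ref{thm:pade}). The two extensions cannot be combined (Theorem~\ref{thm:nec}).

The interpolation points are placed in pairs on opposite sides of the arc, so that they act as a layer of dipoles. The density of the layer is found by dualizing a weak type inequality, as in the theory of analytic capacity \cite{DO,Tol}. The usual weak type inequality fails on general rectifiable curves. We derive a substitute from David's theorem \cite{Dav} by a stopping time argument in the spirit of \cite{Jon,Mur}. The asymptotic analysis starts from the boundary value problem of \cite{Nut,BY1}. For continuous densities we use Toeplitz and Hankel operators, as do \cite{Mag,BY1}. For H\"older densities we use the area integrals that Kats \cite{Kats} applied to the Riemann problem on rough curves.

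Section~\ref{sec:main} states the results, Section~\ref{sec:aux} collects the tools, and Section~\ref{sec:proofs} contains the proofs. Section~\ref{sec:ex} gives examples.

\section{Main Results}
\label{sec:main}

Throughout, $F$ is a rectifiable Jordan arc oriented from $-1$ to $1$, and $D:=\overline\C\setminus F$. Let $w(z):=\sqrt{z^2-1}$ be the branch in $D$ with $w(z)/z\to1$ at infinity, and put $\varphi:=z+w$. Superscripts $\pm$ denote traces from the left and from the right. We write $|X|$ for the length (one-dimensional Hausdorff measure) of a set $X$, and $B(z,\rho)$ for an open disk. A curve $X$ is \emph{Ahlfors regular} if $|X\cap B(z,\rho)|\leq L\rho$ for some $L$ and all $z,\rho$.

\subsection{Symmetry Property}

A \emph{triangular scheme} $\E=\{E_n\}$ is a sequence of multisets $E_n\subset D$ of $2n$ points each. Set
\[
r_n(z):=\prod_{e\in E_n}\frac{\varphi(z)-\varphi(e)}{1-\varphi(e)\varphi(z)},
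\]
where the factor for $e=\infty$ is $1/\varphi(z)$. The following notion is due to \cite{BY1}.

\begin{df}
The arc $F$ is symmetric with respect to $\E$ if the traces $r_n^\pm$ are uniformly bounded on $F$ and $r_n\to0$ locally uniformly in $D$.
\end{df}

\begin{thm}
\label{thm:sp}
Every rectifiable Jordan arc $F$ is symmetric with respect to some triangular scheme. Moreover, the scheme can be chosen so that $|r_n^\pm|\to1$ uniformly on $F$.
\end{thm}

The points of our scheme tend to $F$. Unlike the schemes built in \cite{BY1} for analytic arcs, it is not explicit, since it comes from the Hahn--Banach theorem.

\subsection{Strong Asymptotics}

As in \cite{BY1}, densities are taken with respect to
\begin{equation}
\label{eq:omega}
d\omega(t):=\frac{i\,dt}{\pi w^+(t)},\qquad\text{and we assume that}\qquad\int_F|d\omega|<\infty .
\end{equation}
The assumption only makes the integrals below meaningful. It concerns the endpoints alone, and is automatic if $F$ is Ahlfors regular. For a continuous non-vanishing function $h=e^\theta$ on $F$, with $\theta$ continuous, the geometric mean and the Szeg\H{o} function are
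\[
G_h:=\exp\int\theta\,d\omega,\qquad
S_h(z):=\exp\left\{\frac12\int\Big(\frac{w(z)}{z-t}-1\Big)\theta(t)\,d\omega(t)\right\}.
\]
We consider two hypotheses:
\begin{itemize}
\item[(A)] $h$ is non-vanishing and H\"older continuous with exponent $\alpha>1/2$;
\item[(B)] $h$ is non-vanishing and continuous, and $F$ is Ahlfors regular.
\end{itemize}
Let $v_n$ be a polynomial whose zeros are the finite points of $E_n$, and put
\[
b_n(z):=\Big(\frac{\varphi(z)}2\Big)^n\prod_{e\in E_n}\Big(1-\frac1{\varphi(e)\varphi(z)}\Big).
\]

\begin{thm}
\label{thm:sa}
Let $F$ satisfy \eqref{eq:omega} and be symmetric with respect to $\E$. Assume {\rm(A)} or {\rm(B)}. Let $q_n\not\equiv0$ be polynomials of degree at most $n$ such that
\begin{equation}
\label{eq:ortho}
\int_Ft^jq_n(t)\frac{h(t)}{v_n(t)}\,d\omega(t)=0,\qquad j=0,\ldots,n-1.
\end{equation}
Then $\deg q_n=n$ for all large $n$. If $q_n$ is taken monic, then
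\begin{align*}
q_n&=[1+o(1)]\,b_n/S_h&&\text{locally uniformly in }D,\\
q_n&=(1+d_n^-)(b_n/S_h)^++(1+d_n^+)(b_n/S_h)^-&&\text{a.e. on }F.
\end{align*}
Here $d_n^\pm\to0$ uniformly under {\rm(A)}, and in $L^p(|d\omega|)$ for every $p<\infty$ under {\rm(B)}.
\end{thm}

\subsection{Multipoint Pad\'e Approximation}

For a compactly supported complex measure $\mu$ put
\[
f_\mu(z):=\int\frac{d\mu(t)}{z-t}.
\]

\begin{df}
Let $\supp\mu\subset F$. The $n$-th diagonal Pad\'e approximant to $f_\mu$ associated with $\E$ is $\Pi_n=p_n/q_n$, where $\deg p_n,\deg q_n\leq n$, $q_n\not\equiv0$, and $(q_nf_\mu-p_n)/v_n$ is holomorphic in $D$ and is $O(z^{-n-1})$ at infinity.
\end{df}

\begin{thm}
\label{thm:pade}
Let $F$ be a rectifiable Jordan arc satisfying \eqref{eq:omega}, and let $\E$ be any scheme with respect to which $F$ is symmetric; one exists by Theorem~\ref{thm:sp}. If $d\mu=h\,d\omega$ and {\rm(A)} or {\rm(B)} holds, then
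\begin{equation}
\label{eq:error}
(f_\mu-\Pi_n)w=[2G_h+o(1)]\,S_h^2\,r_n\qquad\text{locally uniformly in }D.
\end{equation}
In particular, $\Pi_n\to f_\mu$ locally uniformly in $D$.
\end{thm}

Note that the scheme depends on the arc only. Theorem~4 of \cite{BY1} is the case of (B) in which $F$ is analytic and $h$ is Dini-continuous. One would like \eqref{eq:error} to hold for all rectifiable arcs and all continuous non-vanishing densities at once. This is false.

\begin{thm}
\label{thm:nec}
Let $F$ satisfy \eqref{eq:omega} and be symmetric with respect to $\E$. If \eqref{eq:error} holds for every continuous non-vanishing $h$, then at each $x\in F\setminus\{\pm1\}$
\[
|F\cap B(x,\rho)|=O\big(\rho\log(1/\rho)\big)\qquad\text{as }\rho\to0 .
\]
\end{thm}

Some questions remain. We do not close the logarithmic gap between (B) and Theorem~\ref{thm:nec}, and the latter concerns \eqref{eq:error} rather than bare convergence. We do not know whether the exponent $1/2$ in (A) is optimal. Densities with zeros or Jacobi factors, treated on analytic arcs in \cite{BY1,BY2}, are not considered here.

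\section{Auxiliary Material}
\label{sec:aux}

Sections~\ref{ss:jouk}--\ref{ss:th} recall known facts. Section~\ref{ss:level} proves the estimate behind Theorem~\ref{thm:sp}.

\subsection{Joukovski Transformation}
\label{ss:jouk}

Let $J(\zeta):=(\zeta+1/\zeta)/2$. Then $\Gamma:=J^{-1}(F)$ is a Jordan curve through $\pm1$ \cite[Sec.~3.1]{BY1}. We orient it positively, and denote by $D^+\ni0$ and $D^-\ni\infty$ its complementary domains, which are interchanged by $\zeta\mapsto1/\zeta$. The map $J:D^+\to D$ is conformal with inverse $1/\varphi$. We write
\[
\hat u:=u\circ J\quad\text{on }\overline{D^+},\qquad\tilde u(\zeta):=u(1/\zeta).
\]
In this variable
\begin{equation}
\label{eq:rhat}
\hat r_n=\frac{\beta_n}{\beta_n^*},\qquad
\beta_n(\zeta):=\prod_{e\in E_n}\Big(\zeta-\frac1{\varphi(e)}\Big),\qquad
\beta_n^*(\zeta):=\prod_{e\in E_n}\Big(1-\frac\zeta{\varphi(e)}\Big).
\end{equation}

Closed subarcs of $\Gamma\setminus\{\pm1\}$ are rectifiable, and $\Gamma$ itself is rectifiable under \eqref{eq:omega}. If $F$ is Ahlfors regular, so is $\Gamma$. Indeed, on a disk that is small compared with its distance $d$ from $\pm1$, the map $J$ multiplies distances by a factor comparable to $d$. The remaining disks are handled by summing over dyadic annuli around $\pm1$.

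Let $\hm(\zeta,Z)$ be the harmonic measure of $Z\subset\Gamma$ in the domain $D^\pm$ containing $\zeta$. If $\Xi$ maps the unit disk conformally onto $D^+$, then $J\circ\Xi$ has boundary values of bounded variation. By the theorems of F.~and M.~Riesz \cite{GM,Pom}, $\hm(0,\cdot)$, $\hm(\infty,\cdot)$ and length on $\Gamma$ therefore have the same null sets, and Green's formula
\begin{equation}
\label{eq:green}
\int_\Gamma u\Psi\,d\zeta=2i\iint_{D^+}u\,\bar\partial\Psi\,dA
\end{equation}
holds for bounded holomorphic $u$ and Lipschitz $\Psi$ vanishing near $\pm1$. The same is true in $D^-$, with the opposite sign and a residue at infinity. By Beurling's projection theorem \cite{GM} there is an absolute constant $c_0>0$ such that, for $x\in\Gamma$,
\begin{equation}
\label{eq:beurling}
\Gamma\cap B(x,2\rho)\subset Z\quad\Longrightarrow\quad\hm(\cdot,Z)\geq c_0\ \text{ in }B(x,\rho)\setminus\Gamma .
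\end{equation}

\subsection{Cauchy Integrals and Szeg\H{o} Functions}
\label{ss:cauchy}

Assume \eqref{eq:omega} and put
\[
\oc u(\zeta):=\frac1{2\pi i}\int_\Gamma\frac{u(\tau)\,d\tau}{\tau-\zeta},\qquad
\ok u(\zeta):=\frac1\pi\iint_{D^+}\frac{u(\xi)\,dA(\xi)}{\zeta-\xi}.
\]
Let $\Psi\in C(F)$ and $u(z):=w(z)\int\Psi(t)(z-t)^{-1}d\omega(t)$. A change of variables \cite[Sec.~3.2]{BY1} gives $\hat u=2\oc\hat\Psi-\oc\hat\Psi(0)$ in $D^+$, and $\oc\hat\Psi(\zeta)+\oc\hat\Psi(1/\zeta)=\oc\hat\Psi(0)$. Hence, whenever the Sokhotski--Plemelj jump relation holds,
\begin{equation}
\label{eq:plemelj}
\hat u(\tau)+\hat u(1/\tau)=2\hat\Psi(\tau),\qquad\tau\in\Gamma .
\end{equation}

Suppose that $u$ is H\"older continuous on $\Gamma$ with exponent $\alpha\in(1/2,1)$. Its Whitney extension has gradient $O(\dist(\cdot,\Gamma)^{\alpha-1})$, and the $d$-neighborhood of $\Gamma$ has area $O(d)$. So the extension lies in $W^{1,p}_{\rm loc}(\C)$ for $2<p<1/(1-\alpha)$. For any $u$ in this Sobolev space, and any $b$ holomorphic in $D^+$ and continuous up to $\Gamma$, the Cauchy--Pompeiu formula reads
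\begin{equation}
\label{eq:pompeiu}
\oc(bu)=bu\,1_{D^+}-\ok(b\,\bar\partial u).
\end{equation}
The operator $\ok$ maps $L^p(D^+)$ boundedly into $L^\infty(\C)$, and also into $W^{1,p}_{\rm loc}(\C)$. Thus $\oc u$ is continuous up to $\Gamma$ from each side, with jump $u$. Under (A) it follows that $s:=\hat S_h$ and $1/s$ extend from $D^+$ to functions in $W^{1,p}_{\rm loc}(\C)$, and \eqref{eq:plemelj} yields
\begin{equation}
\label{eq:factor}
\hat h=G_h\,s\,\tilde s\quad\text{on }\Gamma,\qquad s(0)=1 .
\end{equation}

\subsection{Toeplitz and Hankel Operators}
\label{ss:th}

Let $\Gamma$ be Ahlfors regular and $1<p<\infty$. We use the following facts from \cite{Dav} and \cite[Ch.~6]{BK}. The trace $\op u$ of $\oc u$ from $D^+$ defines a bounded projection of $L^p(\Gamma)$ onto the Smirnov class $E^p_+$. The range of $\oq:=I-\op$ is the class $\dot E^p_-$ of functions in $D^-$ that vanish at infinity. A bounded sequence in $E_+^p$ converges weakly if and only if it converges locally uniformly in $D^+$. For $c\in C(\Gamma)$ the Hankel operator $u\mapsto\oq(cu)$ is compact on $E^p_+$. If $c$ has a continuous logarithm, the Toeplitz operator $u\mapsto\op(cu)$ is invertible on $E^p_+$. Since multiplication by $c$ is invertible on $L^p(\Gamma)$, the complementary block $u\mapsto\oq(u/c)$ is then invertible on $\dot E^p_-$.

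Consequently, under (B) there is a unique $u\in\dot E_-^p$ with $\oq((1+u)/\hat h)=0$, and it depends continuously on $\theta\in C(F)$. When $\theta$ is a polynomial, $1+u=\tilde s$ by \eqref{eq:factor}. Polynomials are dense in $C(F)$, while $G_h$ and $S_h(z)$ are continuous in $\theta$. Passing to the limit, we find that under (B) the functions $s$ and $1/s$ lie in $E^p_+$, and that \eqref{eq:factor} holds almost everywhere.

\subsection{Level Sets of Cauchy Transforms}
\label{ss:level}

Here and in Section~\ref{ss:proofsp}, $C$ denotes absolute constants. Dyadic squares are half-open. The side of $Q$ is $\ell(Q)$, the sum of the sides in a family $\U$ is $\ell(\U)$, and $kQ$ is the open square concentric with $Q$ of side $k\ell(Q)$. Two squares \emph{touch} if their closures meet. Let $\ct(X)$ be the infimum of $\ell(\U)$ over all covers $\U$ of $X$ by dyadic squares. Then $\ct$ is subadditive and $\ct(X)\leq8|X|$. If a continuum $K$ meets $Q$ and $K\not\subset kQ$, then
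\begin{equation}
\label{eq:cross}
\ct(K\cap kQ)\geq(k-1)\ell(Q)/2,
\end{equation}
because the sup-norm distance to the center of $Q$ maps $K\cap kQ$ onto a set containing an interval of that length.

For a complex measure $\sigma$ of total variation $\|\sigma\|$ put
\[
M\sigma(z):=\sup_{\rho>0}\frac{|\sigma|(B(z,\rho))}\rho,\qquad
f_\sigma^*(z):=M\sigma(z)+\sup_{\rho>0}\left|\int_{|t-z|>\rho}\frac{d\sigma(t)}{z-t}\right| .
\]
David's theorem \cite{Dav}, in its weak type form \cite[Chs.~2--3]{Tol}, gives the following. If $\Sigma$ is a connected finite union of segments that is Ahlfors regular with constant $L$, then
\begin{equation}
\label{eq:david}
|\{z\in\Sigma:f^*_\sigma(z)>y\}|\leq A(L)\|\sigma\|/y,\qquad y>0,
\end{equation}
for every $\sigma$. The next lemma replaces \eqref{eq:david} on an arbitrary continuum. The exceptional set is now small compared with the length that remains outside it.

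\begin{lem}
\label{lem:local}
For each $\eps\in(0,1/81]$ there is $W$ with the following property. Let $R$ be a dyadic square, $K\not\subset2R$ a continuum, and $\sigma$ a complex measure on $2R$ with bounded density and $\|\sigma\|\leq\gamma\ell(R)$. Then there is a finite family $\U$ of dyadic subsquares of $R$ such that $|f_\sigma|\leq W\gamma$ on $X:=(K\cap R)\setminus\bigcup\U$ and
\begin{equation}
\label{eq:local}
\ell(\U)+\eps\,\ct(K\cap R)\leq8\eps|X|+\eps^2\ell(R).
\end{equation}
\end{lem}

\begin{proof}
Write $\ell:=\ell(R)$, and let $d$ bound the density of $\sigma$. Since $\ct(K\cap R)\leq8|X|+\ell(\U)$, inequality \eqref{eq:local} holds whenever $\ell(\U)\leq\eps^2\ell/2$. If $d\ell\leq\gamma$, then $|f_\sigma|\leq C\gamma$ and we take $\U=\emptyset$. Otherwise we argue by induction, assuming the result whenever $d\ell/\gamma$ is at most $3/4$ of its present value.

Let $\rho$ be the largest dyadic side with $d\rho\leq\gamma$, and let $L:=10^5\eps^{-3}$. A \emph{mesh} is a partition of $R$ into dyadic squares of side at least $\rho$ such that
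\begin{itemize}
\item the sides of touching squares differ by a factor of at most $2$;
\item for each dyadic $P\subset R$, the sum $\ell_P$ of the sides of those squares of the partition that lie in $P$ and meet $K$ is at most $L\ell(P)$.
\end{itemize}
The partition $\{R\}$ is a mesh. Fix a mesh with the largest number of squares, and let $\M$ consist of its squares that meet $K$. Call $P$ \emph{full} if $\ell_P>(L-1)\ell(P)$.

Suppose that a mesh square $Q$ has side greater than $\rho$ and touches no larger mesh square. Splitting it preserves the first condition, and raises $\ell_P$ by at most $\ell(Q)$ for $P\supset Q$. By maximality, $Q$ lies in a full square. Any other mesh square of side greater than $\rho$ is joined to such a square by a chain of touching squares with doubling sides. Hence
\begin{equation}
\label{eq:full}
\text{each mesh square of side $>\rho$ lies in $3P$ for some full }P .
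\end{equation}

The set $\Sigma:=\partial R\cup\bigcup_{Q\in\M}\partial Q$ is connected because $K$ is. By the second condition it is Ahlfors regular with constant $CL$. Call $Q\in\M$ \emph{bad} if $f_\sigma^*>W_1\gamma$ on all of $\partial Q$. By \eqref{eq:david} we can fix $W_1=W_1(\eps)$ so that the bad squares have total side at most $\eps^2\ell/4$. If $Q\in\M$ is not bad, comparison with a truncated integral at a suitable point of $\partial Q$ gives
\begin{equation}
\label{eq:far}
|f_\sigma-f_{\sigma|2Q}|\leq CW_1\gamma\quad\text{on }Q .
\end{equation}
We take $W:=3C(W_1+1)$ and distinguish two cases.

\emph{Case 1: the maximal full squares have total side at most $\eps^2\ell/36$.} Let $\U$ consist of the bad squares and, for each maximal full $P$, of the dyadic squares of side $\ell(P)$ in $R$ that meet $3P$. Then $\ell(\U)\leq\eps^2\ell/2$. By \eqref{eq:full}, each point of $X$ lies in a square $Q\in\M$ of side $\rho$ that is not bad. There $|f_{\sigma|2Q}|\leq C\gamma$, and \eqref{eq:far} finishes this case.

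\emph{Case 2: they have larger total side.} Then $\ell(\M)\geq2000\,\ell/\eps$, and in particular the mesh is not $\{R\}$. For a mesh square $Q$, the set $2Q\cap R$ is covered by $Q$ and the at most $12$ mesh squares touching it. So each point of $R$ lies in at most $13$ of the squares $2Q$. The same is true of any point of the plane, as one sees by moving it to the nearest point of $\overline R$. Therefore the squares $Q\in\M$ with $|\sigma|(2Q)>\frac23\gamma\ell(Q)$ have total side at most $20\ell$. Put these squares and the bad ones into $\U$, and let $\M'$ be the rest of $\M$.

For each $Q\in\M'$ apply the induction hypothesis to $Q$, $\sigma|2Q$ and $\frac23\gamma$, and add the resulting family to $\U$. By \eqref{eq:far}, $|f_\sigma|\leq CW_1\gamma+\frac23W\gamma\leq W\gamma$ on $X$. The squares of $\M$ that touch $\partial R$ have total side at most $4\ell$. Summing \eqref{eq:cross} with $k=2$ over the others gives $13\sum_\M\ct(K\cap Q)\geq(\ell(\M)-4\ell)/2$. Hence $\sum_{\M'}\ct(K\cap Q)\geq\ell(\M)/26-22\ell$, and
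\begin{align*}
\ell(\U)&\leq21\ell+8\eps|X|+\eps^2\ell(\M)-\eps\big(\ell(\M)/26-22\ell\big)\\
&\leq8\eps|X|+22\ell-\eps\ell(\M)/52\leq8\eps|X|-\ell .
\end{align*}
As $\ct(K\cap R)\leq\ell$, this proves \eqref{eq:local}.
\end{proof}

Fix a smooth radial function $\psi\geq0$ with integral $1$ and support in the unit disk. Put $\psi_\delta(z):=\delta^{-2}\psi(z/\delta)$ and $k_\delta:=\psi_\delta*(1/z)$. Then $zk_\delta(z)\in[0,1]$, with equality to $1$ for $|z|\geq\delta$, and
\[
|k_\delta(z)|\leq C(\delta+|z|)^{-1},\qquad|\nabla k_\delta(z)|\leq C(\delta+|z|)^{-2}.
\]

\begin{lem}
\label{lem:global}
For each $\eps>0$ there is $C_\eps$ with the following property. Let $\lambda\geq2$, $\delta>0$, and $\sigma=\nu*\psi_\delta$, where $\nu$ is a measure on $\Gamma$ with $\|\nu\|\leq1$. Let finitely many disks centered on $\Gamma$ be given, with total radius at most $1/\lambda$. Then these disks lie in a finite union $U$ of closed disks and squares, with total perimeter $\per$, such that each component of $U$ meets $\Gamma$, $|f_\sigma|\leq5\lambda$ on $\partial U$, and
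\begin{equation}
\label{eq:global}
\lambda\per\leq\eps\int_{\Gamma\setminus U}|f_\sigma|\,|dt|+C_\eps .
\end{equation}
\end{lem}

\begin{proof}
Translate the dyadic grid so that its lines meet $\Gamma$ in zero length. Let $W$ correspond to $\eps_1:=\min(\eps/32,1/81)$ in Lemma~\ref{lem:local}. Let $\kappa>0$ be so small that the quantities $C\kappa(1+W)$ arising below are at most $1/4$.

\emph{Removing the places where $\nu$ is dense.} Put $M:=M(|\nu|*\psi_\delta)\geq M\sigma$. The compact set $\{M\geq\kappa\lambda\}$ is covered by finitely many disks of total radius at most $C/(\kappa\lambda)$, by Vitali's lemma. Add the given disks. Two disks whose closures meet can be replaced by one without increasing the total radius. We thus obtain a union $U_0$ of open disks with disjoint closures, such that $|\partial U_0|\leq C/(\kappa\lambda)$ and $M<\kappa\lambda$ off $U_0$.

Let $H:=\{|f_\sigma|\geq4\lambda\}$, let $K_0$ be the component of $\Gamma\cup H\cup\overline{U_0}$ containing $\Gamma$, and let $K:=K_0\setminus U_0$. Then $K$ is a continuum of diameter at least $2$. We claim that
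\begin{equation}
\label{eq:offK}
|f_\sigma|\leq5\lambda\quad\text{off }K_0 .
\end{equation}
A point $y\in\partial K_0$ lies outside $U_0$ and satisfies $|f_\sigma(y)|\leq4\lambda$. The bound on $\nabla k_\delta$ gives $|\nabla f_\sigma|\leq CM(y)/\delta\leq C\kappa\lambda/\delta$ in $B(y,\delta)$. Each point of $\supp\sigma\setminus K_0$ is within $\delta$ of $\Gamma$, hence of $\partial K_0$, so \eqref{eq:offK} holds there. The maximum principle gives it elsewhere.

\emph{Stopping squares.} For a dyadic square $Q$ meeting $K$, let $f_Q$ be the value of $f_\sigma-f_{\sigma|2Q}$ at its center. Since $M\sigma<\kappa\lambda$ on $K$, we have
\begin{equation}
\label{eq:slow}
|\sigma|(2Q)\leq3\kappa\lambda\ell(Q),\quad
|f_\sigma-f_{\sigma|2Q}-f_Q|\leq C\kappa\lambda\ \text{ on }Q,\quad
|f_Q-f_{Q'}|\leq C\kappa\lambda,
\end{equation}
where $Q'$ is the parent of $Q$, or a square of the same size that touches $Q$ and meets $K$. Fix a dyadic side $\rho$ so small that $|f_\sigma-f_Q|\leq\lambda$ on all such $Q$ with $\ell(Q)=\rho$.

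Call $Q$ \emph{fat} if $\ct(K\cap Q)\geq\ell(Q)/9$. Mark those $Q$ that meet $K$, have side at least $\rho$, and either satisfy $|f_Q|\geq3\lambda$, or are fat and satisfy $|f_Q|\geq2\lambda$. As $|f_Q|\leq1/\ell(Q)$, a marked square has side at most $1/4$, so $K\not\subset3Q$. The maximal marked squares form a finite family $\mathcal R$ that covers $K\cap H$. By \eqref{eq:slow}, $2\lambda\leq|f_R|\leq13\lambda/4$ for $R\in\mathcal R$. We claim that
\begin{equation}
\label{eq:top}
\ell(\mathcal R)\leq81\sum_{R\in\mathcal R}\ct(K\cap R).
\end{equation}

The fat members of $\mathcal R$ contribute at most $9$ times the sum on the right. If $Q\in\mathcal R$ is not fat, then by \eqref{eq:cross} it touches a fat square $Q'$ of the same size. This $Q'$ is marked, so it lies in some $R\in\mathcal R\setminus\{Q\}$ and touches $\partial R$. Fix $R$, and let $P_i$ be the maximal ones among the squares $Q'$ assigned to $R$. The squares $Q$ with $Q'\subset P_i$ are disjoint, touch $P_i$ from outside, and are no larger than $P_i$. So their total side is at most $8\ell(P_i)$.

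Now cover $K\cap R$ by disjoint dyadic subsquares of $R$. The $P_i$ contained in one square $P$ of the cover touch $\partial P$, and so have total side at most $4\ell(P)$. Each remaining $P_i$ is fat, and so contains squares of the cover of total side at least $\ell(P_i)/9$. Hence $\sum\ell(P_i)\leq9\,\ct(K\cap R)$, and \eqref{eq:top} follows.

\emph{The set $U$.} Apply Lemma~\ref{lem:local} to each $R\in\mathcal R$, with the measure $\sigma|2R$ and $\gamma=3\kappa\lambda$. Let $\U$ and $X$ be the unions of the resulting families and sets. Summing \eqref{eq:local} and using \eqref{eq:top}, we get $\ell(\U)\leq8\eps_1|X|$. By \eqref{eq:slow}, $\lambda\leq|f_\sigma|<4\lambda$ on $X$. Therefore $\U$ covers $K\cap H$, and $X\subset(\Gamma\setminus U_0)\cup\partial U_0$.

Let $U$ be the closure of $U_0\cup\bigcup\U$. By \eqref{eq:offK}, $|f_\sigma|\leq5\lambda$ off $U$, hence on $\partial U$. Moreover,
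\[
\per\leq|\partial U_0|+32\eps_1|X|\leq2|\partial U_0|+\frac\eps\lambda\int_{\Gamma\setminus U}|f_\sigma|\,|dt| .
\]
It remains to discard the components of $U$ that do not meet $\Gamma$.
\end{proof}

\section{Proofs}
\label{sec:proofs}

We first prove the asymptotic statements. The proof of Theorem~\ref{thm:sp} does not use them.

\subsection{Proofs of Theorems \ref{thm:sa}, \ref{thm:pade}, and \ref{thm:nec}}

Normalize $v_n$ so that $\hat v_n=\zeta^{-2n}\beta_n\beta_n^*$. For $q_n$ satisfying \eqref{eq:ortho} and $d\mu=h\,d\omega$, put
\[
R_n(z):=w(z)\int\frac{q_n(t)}{v_n(t)}\frac{d\mu(t)}{z-t},\qquad
a_n:=\frac{\beta_n^*\hat R_n}{2\zeta^n},\qquad g_n:=\frac{\zeta^n\hat q_n}{\beta_n^*}.
\]
By \eqref{eq:ortho}, $R_n=O(z^{-n})$ at infinity, so $a_n$ is holomorphic in $D^+$. The function $g_n$ is rational with poles in $D^-$, and $2^ng_n(0)$ is the coefficient of $z^n$ in $q_n$. As is well known, the denominator of $\Pi_n$ satisfies \eqref{eq:ortho}, and $(f_\mu-\Pi_n)w=v_nR_n/q_n$. By \eqref{eq:rhat} this means that
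\begin{equation}
\label{eq:err}
\big((f_\mu-\Pi_n)w\big)\circ J=2\hat r_na_n/g_n .
\end{equation}

\begin{proof}[Proof of Theorems \ref{thm:sa} and \ref{thm:pade}]
By Sections~\ref{ss:cauchy} and~\ref{ss:th}, $a_n$ is continuous up to $\Gamma$ under (A), and lies in every $E_+^p$ under (B). Multiplying \eqref{eq:plemelj} for $\Psi=q_nh/v_n$ by $\beta_n/(2\zeta^n)$, we get
\begin{equation}
\label{eq:bvp}
\hat h\,g_n=\tilde a_n+\hat r_na_n\quad\text{on }\Gamma .
\end{equation}
In particular $a_n\not\equiv0$. By symmetry of $F$, the functions $\hat r_n$ are uniformly bounded in $D^+$ and tend to zero there. We show that $a_n(0)\neq0$ for large $n$ and that, once $q_n$ is scaled to make $a_n(0)=G_h$,
\begin{equation}
\label{eq:limits}
a_n\to G_hs\quad\text{and}\quad g_n\to1/s\quad\text{locally uniformly in }D^+ .
\end{equation}

Assume (A). Put $A_n:=a_n/s$ and $c:=G_hs^2/\hat h$. Then $c$ extends to a function in $W^{1,p}_{\rm loc}(\C)$ for some $p>2$. By \eqref{eq:factor}, equation \eqref{eq:bvp} becomes $G_hsg_n=\tilde A_n+\hat r_nA_nc$. Applying $\oc$ and using \eqref{eq:pompeiu}, we obtain
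\begin{align*}
\tilde A_n&=A_n(0)-\ok(\hat r_nA_n\bar\partial c)&&\text{in }D^-,\\
G_hsg_n&=A_n(0)+\hat r_nA_nc-\ok(\hat r_nA_n\bar\partial c)&&\text{in }D^+ .
\end{align*}
By dominated convergence, $\hat r_n\bar\partial c\to0$ in $L^p(D^+)$. The first equation therefore gives $\|A_n-A_n(0)\|_\infty=o(\|A_n\|_\infty)$. Hence $A_n(0)\neq0$, and after scaling $A_n\to G_h$ uniformly on $\overline{D^+}$. The second equation then completes \eqref{eq:limits}.

Assume (B), fix $p\in(1,\infty)$, and scale at first so that $\|a_n\|_p=1$. Then $\hat r_na_n\to0$ weakly in $E^p_+$. Both $g_n$ and $\tilde s/\hat h=1/(G_hs)$ lie in $E_+^p$. So \eqref{eq:bvp} and the compactness of the Hankel operator give
\[
\oq\big((\tilde a_n-a_n(0)\tilde s)/\hat h\big)=-\oq(\hat r_na_n/\hat h)\to0\quad\text{in }L^p(\Gamma).
\]
Since $\tilde a_n-a_n(0)\tilde s\in\dot E^p_-$, the invertibility stated in Section~\ref{ss:th} shows that $\|a_n-a_n(0)s\|_p\to0$. Hence $|a_n(0)|\to1/\|s\|_p$, and after rescaling $a_n\to G_hs$ in $L^p(\Gamma)$. By \eqref{eq:bvp}, $g_n\to G_h\tilde s/\hat h=1/s$ weakly, which proves \eqref{eq:limits}.

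Now \eqref{eq:err} and \eqref{eq:limits} give \eqref{eq:error}. As $g_n(0)\to1$, the degree of $q_n$ is $n$. Its monic multiple is $\hat b_ng_n/g_n(0)$ in the variable $\zeta$, whence the first formula of Theorem~\ref{thm:sa}. Finally, put $d_n:=a_n/(g_n(0)G_hs)-1$. It tends to zero uniformly under (A). Under (B) it tends to zero in every $L^p(\Gamma)$, because $a_n\to G_hs$ in $L^{2p}(\Gamma)$ and $1/s\in L^{2p}(\Gamma)$. By \eqref{eq:bvp},
\[
g_n/g_n(0)=(1+\tilde d_n)/s+\hat r_n(1+d_n)/\tilde s .
\]
Since $\hat r_n(\zeta)\hat b_n(\zeta)=\hat b_n(1/\zeta)$ on $\Gamma$, this is the second formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nec}]
For $\theta\in C(F)$ put
\[
\Delta_{n,k}(\theta):=\det\Big[\int t^{i+j}\frac{e^\theta\,d\omega}{v_n}\Big]_{i,j=0}^{k-1}.
\]
These are entire functions on $C(F)$. We have $\Delta_{n,n}(\theta)\neq0$ exactly when all the solutions $q_n\not\equiv0$ of \eqref{eq:ortho}, with $h=e^\theta$, have degree $n$. In that case scale $q_n$ so that $g_n(0)=1$. By \eqref{eq:err} and \eqref{eq:ortho}, the value of $(f_\mu-\Pi_n)w/r_n$ at infinity is
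\[
I_n(\theta):=2a_n(0)=\int\frac{q_n^2e^\theta}{v_n}\,d\omega=4^n\frac{\Delta_{n,n+1}(\theta)}{\Delta_{n,n}(\theta)} .
\]

By Theorem~\ref{thm:sa}, $\Delta_{n,n}(0)\neq0$ for $n\geq n_0$, so the zero sets of these determinants are nowhere dense. If $\theta$ lies in none of them, then $I_n(\theta)$ is bounded, by \eqref{eq:error}. Thus $\theta$ belongs to one of the closed sets
\[
\{\theta:\ 4^n|\Delta_{n,n+1}(\theta)|\leq N|\Delta_{n,n}(\theta)|\ \text{ for all }n\geq N\}.
\]
By Baire's theorem one of these sets contains a ball $\|\theta-\theta_0\|<2\kappa$, and we may take $\theta_0$ to be a polynomial.

Let $\theta$ be a polynomial with $\|\theta-\theta_0\|<\kappa$, let $n$ be large, and let $\eta\in C(F)$ with $\|\eta\|\leq1$. The meromorphic function $\xi\mapsto I_n(\theta+\xi\eta)$ is bounded by $N$ for $|\xi|<\kappa$. By \eqref{eq:ortho}, its derivative at $0$ is $\int\eta\,q_n^2e^\theta v_n^{-1}d\omega$. Cauchy's estimate and the arbitrariness of $\eta$ give $\int|q_n^2e^\theta/v_n|\,|d\omega|\leq N/\kappa$.

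Since $\hat q_n^2/\hat v_n=g_n^2/\hat r_n$ and the $\hat r_n$ are bounded, the functions $g_n$ are bounded in $L^2(\Gamma)$ by a constant independent of $\theta$. Use the Cauchy formula and let $n\to\infty$ in \eqref{eq:limits}, which applies by (A). We get
\[
|S_{e^\theta}(z)|^{-1}\leq\mathrm{const}/\dist(z,F)
\]
for $z\in D$ near $F$. By density this holds for all continuous $\theta$ with $\|\theta-\theta_0\|<\kappa$. The function $\log|S_{e^{\theta_0}}|$ is bounded. Taking logarithms and the supremum over $\theta$, we obtain
\[
\frac\kappa2\int\Big|\frac{w(z)}{z-t}-1\Big|\,|d\omega(t)|\leq\mathrm{const}+\log\frac1{\dist(z,F)} .
\]
The $d$-neighborhood of $F$ has area $O(d)$, so $B(x,\rho)$ contains a point $z$ with $\dist(z,F)\geq\mathrm{const}\,\rho^2$. For this $z$ and small $\rho$, the left-hand side is at least a positive multiple of $|F\cap B(x,\rho)|/\rho$, because $w(x)\neq0$. The theorem follows.
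\end{proof}

\subsection{Proof of Theorem \ref{thm:sp}}
\label{ss:proofsp}

Fix a small $\eps>0$. In Steps 1--3 we construct a rational function $\varrho$ with $\varrho(\infty)=1$, whose zeros lie in $D^+$ and whose poles lie in $D^-$, all within $\eps$ of $\Gamma$, such that
\begin{equation}
\label{eq:goal}
\big|\log|\varrho|+2\pi\big|\leq C\eps\log(1/\eps)\quad\text{on }\Gamma .
\end{equation}

\smallskip
\noindent{\bf Step 1: auxiliary functions and parameters.}
Let $C_0$ be the constant of Lemma~\ref{lem:global} for $\eps/(8\pi)$. Put $C_1:=3+2C_0$ and $N:=\lceil1/\eps\rceil$.

For a Borel set $Z\subset\Gamma$ of positive length, let $\Theta_Z$ be holomorphic in $D^+\cup D^-$, real at $0$ and $\infty$, with real part $\hm(\cdot,Z)$. Set
\[
u_Z:=\frac1{1+(A\Theta_Z)^{2\eps/\pi}},\qquad\text{where}\quad(Ac_0)^{-2\eps/\pi}=\eps/C_1 .
\]
Then $|u_Z|\leq1$, $|\arg u_Z|\leq\eps$, and $|1-u_Z|\leq|A\Theta_Z|^{2\eps/\pi}$. By \eqref{eq:beurling}, for $x\in\Gamma$,
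\begin{equation}
\label{eq:small}
\Gamma\cap B(x,2\rho)\subset Z\quad\Longrightarrow\quad|u_Z|\leq\eps/C_1\ \text{ in }B(x,\rho)\setminus\Gamma .
\end{equation}

For $t\in\Gamma$ let $V^\pm(t)\subset D^\pm$ be the images of open Stolz angles, with vertex corresponding to $t$, under fixed conformal maps of the unit disk onto $D^\pm$. The aperture depends only on $\eps$ and is specified below. Given $Z_1$, define recursively
\[
u_l:=u_{Z_l},\qquad Z_{l+1}:=Z_l\cup\Big\{t\in\Gamma:\sup_{V^+(t)\cup V^-(t)}|1-u_l|>\eps\Big\}.
\]
Suppose that the two harmonic measures of $Z_l$ tend to zero. Then $\Theta_{Z_l}\to0$ in $H^2$ on both sides of $\Gamma$. By the non-tangential maximal theorem and the mutual absolute continuity of the two harmonic measures, those of $Z_{l+1}$ tend to zero as well. Also, by absolute continuity with respect to length, a set covered by disks of small total radius has uniformly small harmonic measures. We can therefore fix $\lambda\geq2$ such that
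\begin{equation}
\label{eq:infty}
|1-u_l(\infty)|\leq\eps,\qquad l=1,\ldots,N,
\end{equation}
whenever $Z_1$ is covered by disks of total radius at most $(1+2C_1)/\lambda$.

At almost every $t\in\Gamma$ the arclength parametrization has a unimodular derivative $\tau(t)$. At such a point the following holds for all small $\rho_0$:
\begin{itemize}
\item[(i)] if $z\in\Gamma\cap B(t,\rho_0)$, and $y$ is the signed length of the short arc from $t$ to $z$, then $|z-t-\tau(t)y|\leq\eps|y|$;
\item[(ii)] the sectors $\{\zeta\in B(t,\rho_0):\pm\im((\zeta-t)/\tau(t))>2\eps|\zeta-t|\}$ lie in $V^\pm(t)$.
\end{itemize}
Property (ii) holds once the aperture is large enough, since conformal maps preserve angles at a boundary point with a tangent \cite[Ch.~3]{Pom}. Hence there are a compact set $Y\subset\Gamma\setminus\{\pm1\}$ and $\rho_0>0$ such that (i) and (ii) hold at all $t\in Y$, while the arcs making up $\Gamma\setminus Y$ have total diameter at most $1/(2\lambda)$. These arcs are covered by disks $B_j$ centered on $\Gamma$, of total radius at most $1/\lambda$.

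\smallskip
\noindent{\bf Step 2: a layer of dipoles with almost constant potential.}
Let $\mathscr M$ be the convex set of measurable functions $m$ on $Y$ with values in the sector $\{\rho e^{i\vartheta}:0\leq\rho\leq2,\ |\vartheta|\leq\eps\}$. For $0<\delta<\eps\rho_0/10$ put
\[
\ot m(z):=\re\frac1{2\pi i}\int_Ym(t)k_\delta(t-z)\,dt .
\]
We claim that some $m\in\mathscr M$ satisfies
\begin{equation}
\label{eq:layer}
|\ot m-1|\leq C\eps\quad\text{on }\Gamma .
\end{equation}
By the Hahn--Banach theorem in $C(\Gamma)$, it suffices to find, for each real measure $\nu$ on $\Gamma$ with $\|\nu\|\leq1$, some $m\in\mathscr M$ such that
\begin{equation}
\label{eq:dual}
\Lambda(m):=\int\ot m\,d\nu=\re\frac1{2\pi i}\int_Ymf_\sigma\,dt\geq\nu(\Gamma)-C\eps,
\qquad\sigma:=\nu*\psi_\delta .
\end{equation}
We may assume that $\Lambda\leq1$ on $\mathscr M$, as otherwise there is nothing to prove.

Since $f_\sigma$ is bounded, finitely many of the disks $B_j$ cover $\pm1$ and all of $\Gamma\setminus Y$ except a set on which the integral of $|f_\sigma|$ is at most $\eps$. Apply Lemma~\ref{lem:global}, with $\eps/(8\pi)$, to these disks. We obtain $U$ and $\per$, and
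\begin{equation}
\label{eq:rest}
\int_{\Gamma\setminus(U\cup Y)}|f_\sigma|\,|dt|\leq\eps .
\end{equation}

Let $u$ be bounded and holomorphic in $D^+\cup D^-$, with $|u|\leq\eta$ near $U$. Apply \eqref{eq:green} with $\Psi=f_\sigma\min(1,\dist(\cdot,U)/\rho)$ and let $\rho\to0$. Since $\bar\partial f_\sigma=\pi\sigma$ and $|f_\sigma|\leq5\lambda$ on $\partial U$, we find
\begin{equation}
\label{eq:cut}
\begin{aligned}
\Big|\frac1{2\pi i}\int_{\Gamma\setminus U}u^+f_\sigma\,dt-\int_{D^+\setminus U}u\,d\sigma\Big|&\leq\eta\lambda\per,\\
\Big|\frac1{2\pi i}\int_{\Gamma\setminus U}u^-f_\sigma\,dt-u(\infty)\nu(\Gamma)+\int_{D^-\setminus U}u\,d\sigma\Big|&\leq\eta\lambda\per .
\end{aligned}
\end{equation}

We first bound $\per$. Let $I:=\int_{\Gamma\setminus U}|f_\sigma|\,|dt|$. Take $m=1+\eps\chi/2$ on $Y\setminus U$ and $m=0$ on $Y\cap U$, where $|\chi|=1$ and $\chi f_\sigma\tau/i\geq0$. Then $m\in\mathscr M$. By \eqref{eq:rest}, and by \eqref{eq:cut} with $u\equiv1$,
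\[
1\geq\Lambda(m)\geq\frac\eps{4\pi}I-1-\lambda\per-\eps .
\]
Inserting this in \eqref{eq:global} gives $\lambda\per\leq(3+\lambda\per)/2+C_0$, that is,
\begin{equation}
\label{eq:per}
\lambda\per\leq C_1 .
\end{equation}

Each component of $U$ lies in a disk $B(x_j,\rho_j)$ with $x_j\in\Gamma$, and $\sum\rho_j\leq\per$. Put
\[
Z_1:=(\Gamma\setminus Y)\cup\bigcup_j\big(\Gamma\cap B(x_j,2\rho_j)\big),
\]
and form $Z_l$ and $u_l$ as in Step~1. By \eqref{eq:per}, inequality \eqref{eq:infty} applies. By \eqref{eq:small}, $|u_l|\leq\eps/C_1$ near $U$. Now take
\[
m:=\frac1N\sum_{l=1}^N(u_l^++u_l^-)\ \text{ on }Y\setminus U,\qquad m:=0\ \text{ on }Y\cap U .
\]
Then $m\in\mathscr M$, and \eqref{eq:infty}, \eqref{eq:rest}, \eqref{eq:cut} and \eqref{eq:per} yield
\[
\Lambda(m)\geq\nu(\Gamma)-C\eps-\max_{z\in\Gamma}\frac1N\sum_{l=1}^N|\alpha_l(z)|,\qquad
\alpha_l:=\big((1_{D^+}-1_{D^-})u_l\big)*\psi_\delta .
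\]

Fix $z\in\Gamma$. Let $l_0$ be the least $l\leq N$ with $\Gamma\cap B(z,2\delta)\subset Z_l$, and put $l_0=N+1$ if there is none. For $l\geq l_0$ we have $|\alpha_l(z)|\leq\eps$ by \eqref{eq:small}. For $l\leq l_0-2$ there is a point $t\in\Gamma\cap B(z,2\delta)$ outside $Z_{l+1}$. Then $t\in Y$, and $|1-u_l|\leq\eps$ on $V^\pm(t)$. Consider the line through $z$ with direction $\tau(t)$. By (i) and (ii), outside a strip of width $C\eps\delta$ around this line, the function $(1_{D^+}-1_{D^-})u_l$ in $B(z,\delta)$ is within $\eps$ of $1$ on one side and of $-1$ on the other. As $\psi$ is radial, $|\alpha_l(z)|\leq C\eps$. For the one remaining index, $|\alpha_l(z)|\leq1$. Since $1/N\leq\eps$, this proves \eqref{eq:dual}, and hence \eqref{eq:layer}.

\smallskip
\noindent{\bf Step 3: discretization.}
Let $m$ satisfy \eqref{eq:layer}, and extend it by zero. Cut two fixed subarcs of $\Gamma\setminus\{\pm1\}$ that cover $Y$ into arcs $\Gamma_j$ with lengths between $\delta/2$ and $\delta$. Keep those on which $m$ does not vanish almost everywhere. Pick $t_j\in\Gamma_j\cap Y$ and put
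\[
c_j:=\int_{\Gamma_j}m\,dt,\qquad e_j^\pm:=t_j\pm\frac{ic_j}2,\qquad
\varrho(\zeta):=\prod_j\frac{\zeta-e_j^+}{\zeta-e_j^-}.
\]
By (i), $\tau$ varies by at most $2\eps$ on $\Gamma_j\cap Y$. So $0<|c_j|\leq2\delta$ and $|\arg(c_j/\tau(t_j))|\leq C\eps$, and (ii) shows that $e_j^\pm\in D^\pm$.

For $z\in\Gamma$ put $z_j:=t_j-z$. Then
\begin{equation}
\label{eq:sum}
\log|\varrho(z)|+2\pi\ot m(z)=\sum_j\left(\log\left|\frac{z_j+ic_j/2}{z_j-ic_j/2}\right|-\re\int_{\Gamma_j}im(t)k_\delta(t-z)\,dt\right).
\end{equation}
By (i), the number of $j$ with $|z_j|\leq\rho$ is at most $C\rho/\delta$ for $\delta\leq\rho<\rho_0/2$. The total number of $j$ is $O(1/\delta)$.

If $|z_j|\geq\delta/\eps$, both expressions in the $j$-th term equal $\re(ic_j/z_j)$ up to $C\delta^2/|z_j|^2$. These terms contribute at most $C\eps+O(\delta)$, uniformly in $z$ and $m$.

If $|z_j|<\delta/\eps$, then by (i) the numbers $c_j\bar z_j$ and $m(t)\tau(t)k_\delta(t-z)$, $t\in\Gamma_j\cap Y$, lie within an angle $C\eps$ of the real axis. Since
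\[
|z_j\pm ic_j/2|^2=|z_j|^2+|c_j|^2/4\pm\re(ic_j\bar z_j),
\]
each of the two expressions is at most $C\eps\delta/(\delta+|z_j|)$ in modulus. These terms contribute at most $C\eps\log(1/\eps)$. For small $\delta$, \eqref{eq:layer} and \eqref{eq:sum} thus give \eqref{eq:goal}.

\smallskip
\noindent{\bf Step 4: the scheme.}
The function
\[
\frac{\varrho(\zeta)}{\varrho(1/\zeta)}=\prod_j\frac{\zeta-e_j^+}{1-e_j^+\zeta}\cdot\frac{\zeta-1/e_j^-}{1-\zeta/e_j^-}
\]
has the form \eqref{eq:rhat} for the points $J(e_j^\pm)\in D$, whose number is even. By \eqref{eq:goal}, the logarithm of its modulus is at most $C\eps\log(1/\eps)$ in absolute value on $\Gamma$. Its value at $0$ is $\varrho(0)$, and $|\varrho(0)|\leq\max_\Gamma|\varrho|\leq1/2$.

For each $k\geq1$ choose $\eps\leq1/k$ with $C\eps\log(1/\eps)\leq k^{-2}$, and repeat each point $k$ times. This gives a multiset of $2n_k$ points whose function \eqref{eq:rhat} has modulus between $e^{-1/k}$ and $e^{1/k}$ on $\Gamma$, and at most $2^{-k}$ at the origin.

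Now fix a point $t\neq\pm1$ at which $\Gamma$ has a tangent. As $\rho\to0$, the modulus of $(\zeta-t-i\rho\tau(t))/(\zeta-t+i\rho\tau(t))$ tends to $1$ uniformly on $\Gamma$. So we can add any number of pairs $J(t\pm i\rho\tau(t))$, with $\rho\leq1/k$, while changing the modulus on $\Gamma$ by a factor between $e^{-1/k}$ and $e^{1/k}$. In this way we make $n_k$ increasing and define $E_n$ for $n_k\leq n<n_{k+1}$. For $n<n_1$ the choice is arbitrary.

Then $|\hat r_n|\to1$ uniformly on $\Gamma$, $\hat r_n(0)\to0$, and the zeros of $\hat r_n$ tend to $\Gamma$. By Hurwitz's theorem every limit of the bounded sequence $\{\hat r_n\}$ vanishes identically in $D^+$. Thus $r_n\to0$ locally uniformly in $D$. \qed

\section{Examples}
\label{sec:ex}

Polygonal arcs, $C^1$ arcs, Lipschitz graphs and piecewise $C^1$ arcs with cusps are all Ahlfors regular. By Theorems~\ref{thm:sp} and~\ref{thm:pade}, each of them has a single scheme for which \eqref{eq:error} holds with every continuous non-vanishing density. If such an arc is not analytic, the points of any scheme that makes it symmetric must accumulate on it \cite[Thm.~1]{BY1}.

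Next, let $F$ be the graph of $y=|x|^{3/2}\sin(\pi/x)$, $-1\leq x\leq1$. It is rectifiable and smooth near its endpoints, so \eqref{eq:omega} holds. Hence $F$ is symmetric with respect to some scheme, and \eqref{eq:error} is valid for all densities satisfying (A). On the other hand, $|F\cap B(0,\rho)|$ is comparable to $\rho^{1/2}$. By Theorem~\ref{thm:nec}, for every scheme that makes $F$ symmetric, \eqref{eq:error} fails for some continuous non-vanishing density.

\end{document}
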